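\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Eu}{\mathsf{E}}

\begin{document}

\title{Elliptic log symplectic Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that projective four-space is not the only Fano manifold with a purely elliptic log symplectic structure, by constructing further examples of every Picard number from one to nine.
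We prove that there are no such Fano manifolds of dimension greater than four.
We also classify those of Picard number one and index at least two: they are the Feigin--Odesskii structures and one family of cubic fourfolds.
\end{abstract}

\maketitle

\section*{Introduction}

Log symplectic structures are holomorphic Poisson structures that are symplectic away from a reduced anticanonical divisor.
On a Fano manifold of dimension at least four, this divisor is always singular \cite{GP}.
It is therefore natural to organize log symplectic Fano manifolds by the singularities of the divisor.

The first case is that of simple normal crossings.
There, Lima and Pereira \cite{LP} proved that the only manifolds of Picard number one are projective spaces.

For normal divisors, the basic singularities are the {\em elliptic} points introduced by Pym \cite{Pym}.
A structure is {\em purely elliptic} if its divisor has no other singular points.
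The model is the Feigin--Odesskii structure $q_{5,1}$ on $\PP^4$ \cite{FO}, whose divisor is the secant variety of an elliptic normal quintic.
Pym proved that these are the only purely elliptic structures on $\PP^4$.
This leaves the problem of whether any other Fano manifold of dimension at least four is purely elliptic, and in particular whether the Lima--Pereira theorem has an elliptic analogue.

In this paper we show that other examples exist, even in Picard number one.
We then prove a classification theorem which takes the new examples into account.

\subsection*{New examples}

For a smooth plane cubic $f(x_0,x_1,x_2)=0$, let $\omega_f$ be the $2$-form on $\PP^2$ given by $dx_1\wedge dx_2/f$ in the chart $x_0=1$.
For $l\leq 8$, let $Y_l$ be the smooth Fano model of the blow-up of $\PP^4$ at $l$ general points (see \S\ref{ss:flips}).
It has Picard number $l+1$.

\begin{theoremX}[Propositions \ref{Prop:cubic} and \ref{Prop:models}]\label{Thm:A}
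The following Fano fourfolds carry purely elliptic log symplectic structures.
\begin{enumerate}
\item The cubic fourfold $\{f(x)+g(y)=0\}\subseteq\PP^5$, for smooth plane cubics $f$ and $g$, with the form $\omega_f+\omega_g$.
\item The fourfolds $Y_1,\dots,Y_8$.
\end{enumerate}
\end{theoremX}

\subsection*{Classification}

The singular locus of the divisor consists of two elliptic curves in Theorem \ref{Thm:A}(1), and of one in Theorem \ref{Thm:A}(2).
Nothing else can happen.

\begin{theoremX}[Corollary \ref{Cor:dim}, Proposition \ref{Prop:Alb}]\label{Thm:B}
Let $(X,D,\omega)$ be a purely elliptic log symplectic Fano manifold of dimension at least four.
Then $\dim X=4$, and the singular locus of $D$ consists of one or two elliptic curves.
\end{theoremX}

Our main classification result is the following.

\begin{theoremX}[Theorems \ref{Thm:two} and \ref{Thm:one}]\label{Thm:C}
In the situation of Theorem \ref{Thm:B}, assume that $X$ has Picard number one.
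\begin{enumerate}
\item If the singular locus of $D$ is disconnected, then $(X,D,\omega)$ is as in Theorem \ref{Thm:A}(1).
\item If it is connected and $X$ has index at least two, then $(X,D,\omega)$ is a Feigin--Odesskii structure $q_{5,1}$ on $\PP^4$.
\end{enumerate}
\end{theoremX}

This is not a classification of all purely elliptic Fano fourfolds.
In Picard number one, we do not decide the case of index one with connected singular locus.
In higher Picard number, we do not claim that the examples of Theorem \ref{Thm:A} are the only ones.

The proofs of Theorems \ref{Thm:B} and \ref{Thm:C} rest on one cohomological identity.
The punctured normal bundle of the smooth locus of $D$ is symplectic.
Its scaling action is Hamiltonian only locally, and the differential of the moment map is the residue $\alpha$ of $\omega$.
As in the Duistermaat--Heckman theorem \cite{DH}, this ties $\alpha$ to the Chern class of $L=-K_X$.
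On a resolution $\tD\to D$ with exceptional divisor $\jmath\colon A\hookrightarrow\tD$, we obtain
\[L\cup\alpha=\jmath_*\psi\]
for an explicit $1$-form $\psi$ on $A$ (Proposition \ref{Prop:moment}).
Together with Mori theory on the threefold $\tD$, this reduces the classification to short lists of numerical cases.

\subsection*{Related work}

The closest work is \cite{Pym}.
We use its local normal form and its results on $\PP^4$.
That paper also has non-existence results for certain hypersurfaces and products, which we do not use.
Theorem \ref{Thm:A}(1), which we check by a direct computation, shows that no such result can hold for all cubic fourfolds.

The positivity of $\sqrt{-1}\,\alpha\wedge\bar\alpha$ for a closed $1$-form defining a symplectic foliation is used in \cite{DPPT} to study Bondal's conjecture.
Mori theory for threefolds with a nowhere vanishing $1$-form was developed in \cite{HS}.
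The blow-ups in \S\ref{ss:flips} are instances of the Poisson blow-ups of \cite{Pol}, and the manifolds $Y_l$ are studied in \cite{Cas,CCF}.

\subsection*{Notation and conventions}

We work over $\CC$.
The index of a Fano manifold $X$ is the largest integer dividing $K_X$ in $\mathrm{Pic}(X)$.
We use the same letter for a divisor, its cohomology class, and the pullbacks of that class.
Numerical equivalence is denoted by $\equiv$.

\section{Log symplectic manifolds}\label{Sec:review}

This section collects the definitions and the known results that we need.

\subsection{Elliptic points}

A \defterm{log symplectic manifold} $(X,D,\omega)$ is a connected complex manifold $X$ of dimension $2n$ with a holomorphic Poisson bivector $\pi=\omega^{-1}$, such that the zero scheme of $\pi^n$ is a reduced divisor $D$.
The closed form $\omega$ has a logarithmic pole along $D_{\mathrm{reg}}$.
Its residue $\alpha$ is a nowhere vanishing $1$-form on $D_{\mathrm{reg}}$.

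Let $f(x,y,z)$ be a weighted homogeneous polynomial of degree $k$ with an isolated singularity, of one of the following types.
\[\begin{array}{c|ccc}
 & \widetilde E_6 & \widetilde E_7 & \widetilde E_8\\ \hline
\text{weights} & (1,1,1)&(1,1,2)&(1,2,3)\\
k&3&4&6\\
\delta&3&2&1
\end{array}\]
Let $\Eu$ be the weighted Euler vector field.
The minimal resolution of $\{f=0\}$ is the total space of a line bundle of degree $-\delta$ on an elliptic curve, and $\Eu$ lifts to the fiberwise Euler field.

\begin{definition}\label{Def:elliptic}
A singular point of $D$ is \defterm{elliptic} if there are coordinates $(w,x,y,z,p_i,q_i)$ centered at the point in which, for some $f$ as above,
\begin{equation}\label{Eq:normal}
\omega=\frac{df}{f}\wedge dw+\frac{\iota_\Eu(dx\wedge dy\wedge dz)}{f}+\sum_{i=1}^{n-2}dp_i\wedge dq_i.
\end{equation}
The structure is \defterm{purely elliptic} if every singular point of $D$ is elliptic.
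\end{definition}

The form \eqref{Eq:normal} is log symplectic with divisor $\{f=0\}$.
Elliptic points are defined in \cite{Pym} by a transversality condition on the modular vector field, and \eqref{Eq:normal} is the normal form proved there.

\begin{theorem}[\cite{Pym}]\label{Thm:Pym}
The Feigin--Odesskii structure $q_{5,1}$ attached to an elliptic normal quintic $C\subseteq\PP^4$ is purely elliptic, of type $\widetilde E_6$ and with singular locus $C$.
Every purely elliptic log symplectic structure on $\PP^4$ is of this form.
\end{theorem}

\subsection{Resolution of the divisor}\label{ss:resolution}

Let $(X,D,\omega)$ be purely elliptic with $X$ Fano of dimension $2n\geq4$.
Put $L:=-K_X=\cO_X(D)$.
Then $D$ is normal and connected, with trivial canonical bundle.
Its singular locus $C=C_1\sqcup\dots\sqcup C_r$ is smooth of dimension $2n-3$.
Let $(k_j,\delta_j)$ be the type of $C_j$.

Near $C$, the divisor $D$ is the product of $\{f=0\}$ with a manifold, and we resolve the first factor minimally.
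These local resolutions have relatively ample canonical class.
Hence they are relative canonical models, and they glue to a projective resolution
\[\nu\colon\tD\longrightarrow D.\]
Let $\jmath\colon A=A_1\sqcup\dots\sqcup A_r\hookrightarrow\tD$ be the exceptional divisor.
Write $\phi_j$ for a fiber of $A_j\to C_j$ and $N_j$ for the normal bundle of $A_j$.
Then
\begin{equation}\label{Eq:resolution}
K_{\tD}=-A,\qquad N_j\cdot\phi_j=-\delta_j,\qquad R\nu_*K_{\tD}=I_C,
\end{equation}
where the last equality uses Grauert--Riemenschneider vanishing.

\subsection{Contractions and Fano fourfolds}

By \cite{Mor}, the contraction of a $K$-negative extremal ray on a smooth projective threefold is one of the following:
\begin{itemize}
\item the blow-up of a smooth curve in a smooth threefold;
\item a birational map contracting a divisor to a point;
\item a conic bundle over a smooth surface;
\item a map to a curve or a point.
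\end{itemize}
The next observation is standard, see \cite{HS}.

\begin{lemma}\label{Lem:center}
Let $V\to V_0$ be the blow-up of a smooth curve $\Gamma$ in a smooth projective threefold.
A nowhere vanishing $1$-form on $V$ descends to a nowhere vanishing $1$-form on $V_0$, whose pullback to $\Gamma$ has no zeros.
In particular, $\Gamma$ is elliptic.
\end{lemma}

\begin{proof}
The form descends by Hartogs' theorem.
If it were conormal to $\Gamma$ at some point, its pullback to $V$ would vanish somewhere on the fiber over that point.
\end{proof}

Let $X$ be a Fano fourfold with $-K_X=pH$ for a line bundle $H$.
We use the following facts.
\begin{enumerate}
\item[(F1)] If $p=5$, then $X\simeq\PP^4$ \cite{KO}.
\item[(F2)] If $p=3$, then $\chi(H)=H^4+3$. If moreover $H^4=3$, then $H$ embeds $X$ as a cubic in $\PP^5$. In Picard number one, $H^4\leq5$ \cite{Fuj}.
\item[(F3)] If $p=2$, then $\chi(H)=\frac12H^4+4$. In Picard number one and index two, $H^4\leq18$ \cite{Muk,Wil}.
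\end{enumerate}

\section{The moment map identity}\label{Sec:moment}

Here we establish the identity announced in the introduction and deduce Theorem \ref{Thm:B}.
We keep the setting of \S\ref{ss:resolution}.

\subsection{The identity}

\begin{proposition}\label{Prop:moment}
The residue $\alpha$ extends to a nowhere vanishing holomorphic $1$-form on $\tD$.
Moreover, there is a holomorphic $1$-form $\psi=(\psi_j)$ on $A$ with the following properties.
\begin{enumerate}
\item The restriction of $\psi_j$ to each fiber $\phi_j$ is nonzero.
\item The form $k_j\alpha-\psi_j$ on $A_j$ is the pullback of a nowhere vanishing $1$-form on $C_j$.
\item We have
\begin{equation}\label{Eq:moment}
L\cup\alpha=\jmath_*\psi\quad\text{in}\quad H^{2,1}(\tD).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a local equation of $D$.
Near a smooth point of $D$, write $\omega=\frac{dh}{h}\wedge\beta+\eta$ with $\beta$ and $\eta$ holomorphic.
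The pullback of $\beta$ to $D_{\mathrm{reg}}$ is $\alpha$.
The pullback $\eta_h$ of $\eta$ depends only on $h$.
For two local equations $h$ and $h'$, we have
\begin{equation}\label{Eq:cocycle}
\eta_h-\eta_{h'}=-d\log(h/h')\wedge\alpha.
\end{equation}

We compute these forms in the coordinates \eqref{Eq:normal}.
Near a smooth point of $\{f=0\}$, choose $\sigma$ with $dx\wedge dy\wedge dz=df\wedge\sigma$.
Then $\iota_\Eu(dx\wedge dy\wedge dz)=kf\sigma-df\wedge\iota_\Eu\sigma$.
On $\{f=0\}$, the form $\sigma$ is the Poincar\'e residue, which has weight zero.
On the resolution it therefore equals $\frac{dt}{t}\wedge du$, where $t$ is a fiber coordinate and $du$ is a nonzero holomorphic form on the elliptic curve.
Hence
\[\alpha=dw-du,\qquad \eta_f=k\,\frac{dt}{t}\wedge du+\sum_i dp_i\wedge dq_i.\]
This proves the claim on $\alpha$, and shows that each $\eta_h$ has a logarithmic pole along $A$.
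By \eqref{Eq:cocycle}, its residue is independent of $h$.
We define $\psi$ to be minus this residue.
Locally $\psi=-k\,du$ and $k\alpha-\psi=k\,dw$, which gives (1) and (2).

For (3), represent the class of a divisor with local equations $h,h',\dots$ by the cocycle $d\log(h/h')$.
With this normalization, the Gysin map $\jmath_*$ is the connecting map of the residue sequence
\[0\to\Omega^2_{\tD}\to\Omega^2_{\tD}(\log A)\to\Omega^1_A\to0.\]
The forms $-\eta_h$ are local lifts of $\psi$.
So \eqref{Eq:moment} follows from \eqref{Eq:cocycle}.
\end{proof}

\begin{remark}
By \eqref{Eq:cocycle}, the forms $\frac{dh}{h}\wedge\alpha+\eta_h$ glue to a symplectic form on the punctured normal bundle of $D_{\mathrm{reg}}$, where $h$ is now read as a fiber coordinate.
Its contraction with the Euler field is $\alpha$.
Thus the local primitives of $\alpha$ are the moment maps mentioned in the introduction.
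\end{remark}

\begin{corollary}\label{Cor:dim}
We have $r\geq1$ and $\dim X=4$.
Each $C_j$ is an elliptic curve and each $A_j$ is an abelian surface.
Put $d_j:=L\cdot C_j$. Then
\begin{equation}\label{Eq:N}
N_j=\frac{d_j}{k_j}\phi_j-\Psi_j,\qquad N_j^2=-\frac{2d_j\delta_j}{k_j},
\end{equation}
where $\Psi_j$ is the positive multiple of $[\sqrt{-1}\,\psi_j\wedge\bar\psi_j]$ with $\Psi_j\cdot\phi_j=\delta_j$.
\end{corollary}

\begin{proof}
If $r=0$, then $L\cup\alpha=0$ on $D$.
This is impossible, since $\int_D L^{2n-2}\cup\alpha\cup\bar\alpha\neq0$.

Restricting \eqref{Eq:moment} to $A_j$ gives
\begin{equation}\label{Eq:onA}
L\cup\alpha=N_j\cup\psi_j.
\end{equation}
Hence $L\cup\alpha\cup\psi_j=0$ on $A_j$.
On the other hand, $\alpha\wedge\psi_j=-k_j\,dw\wedge du$ locally, and $L|_{A_j}$ is the pullback of a K\"ahler class on $C_j$.
Therefore
\[\int_{A_j}L^{2n-4}\cup\alpha\cup\psi_j\cup\bar\alpha\cup\bar\psi_j\neq0.\]
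This forces $n=2$.
By Proposition \ref{Prop:moment}, the curve $C_j$ and the surface $A_j$ now have trivial cotangent bundles.

On $A_j$ we have $L=d_j\phi_j$ and $\phi_j\cup(k_j\alpha-\psi_j)=0$.
So \eqref{Eq:onA} becomes $(N_j-\frac{d_j}{k_j}\phi_j)\cup\psi_j=0$.
A constant real $(1,1)$-form killed by $\psi_j$ is a real multiple of $\sqrt{-1}\,\psi_j\wedge\bar\psi_j$.
The multiple is fixed by $N_j\cdot\phi_j=-\delta_j$.
\end{proof}

\subsection{The Albanese map}

Let $a\colon\tD\to B$ be the Albanese map.

\begin{proposition}\label{Prop:Alb}\
\begin{enumerate}
\item The natural map $\phi_1\times\dots\times\phi_r\to B$ is an isomorphism.
\item Pullback identifies $H^2(X,\ZZ)$ with the group of classes $M\in H^2(\tD,\ZZ)$ such that $M|_{A_j}\in\ZZ\phi_j$ for all $j$.
\item We have $r\leq2$. If $r=2$, the general fiber of $a$ is $\PP^1$, and $A_1$ and $A_2$ are sections of $a$.
\end{enumerate}
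\end{proposition}

\begin{proof}
Kodaira vanishing on $X$ gives $H^1(\cO_D)=H^2(\cO_D)=0$.
By \eqref{Eq:resolution} and Serre duality,
\[\dim B=h^2(K_{\tD})=h^2(I_C)=h^1(\cO_C)=r.\]
Since $X\setminus D$ is smooth and affine, the Lefschetz theorem gives $H_1(D,\ZZ)=H_1(X,\ZZ)=0$ and $H^2(D,\ZZ)=H^2(X,\ZZ)$.

Consider the Mayer--Vietoris sequence of $D=\tD\sqcup_AC$, with integer coefficients.
The map $H_1(A)\to H_1(\tD)\oplus H_1(C)$ is surjective.
Its source is free of rank $4r$ and its target has rank $4r$, so it is an isomorphism.
Hence $\bigoplus_jH_1(\phi_j)\to H_1(\tD)$ is an isomorphism, which proves (1).
Dually, we obtain an exact sequence
\[0\to H^2(D)\to H^2(\tD)\oplus H^2(C)\to H^2(A),\]
which proves (2).

Since $K_{\tD}=-A$, the threefold $\tD$ is covered by rational curves meeting $A$ \cite{MM}.
These curves are contracted by $a$, so $a(\tD)=a(A_j)$ for some $j$, say $j=1$.
This image is a translate of an abelian subvariety and generates $B$.
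Hence $A_1\to B$ is surjective and $r\leq2$.

Assume that $r=2$.
Then $A_1\to B$ is \'etale, and so is the finite part of the Stein factorization of $a$.
By the universal property, $a$ has connected fibers.
Its general fiber $F$ is thus $\PP^1$, and $A\cdot F=2$.
In the exact sequence
\[H^2(\cO_{\tD})\to H^2(\cO_{A_1})\oplus H^2(\cO_{A_2})\to H^3(K_{\tD}),\]
each middle summand maps isomorphically to the last term.
A generator of $H^2(\cO_B)$ is nonzero on $A_1$, so it is also nonzero on $A_2$.
Hence both maps $A_j\to B$ are \'etale, necessarily of degree one.
\end{proof}

\section{Examples}\label{Sec:examples}

We now prove Theorem \ref{Thm:A}.
We repeatedly use that a bivector extends across subsets of codimension two.

\subsection{Cubic fourfolds}

Let $f(x)$ and $g(y)$ define smooth plane cubics.
Consider the smooth cubic fourfold
\[X=\{f(x)+g(y)=0\}\subseteq\PP^5,\qquad D=\{f(x)=g(y)=0\}.\]
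We pull back $\omega_f$ and $\omega_g$ along the rational map $([x],[y])\colon X\dashrightarrow\PP^2\times\PP^2$.

\begin{proposition}\label{Prop:cubic}
The form $\omega=\omega_f+\omega_g$ is a purely elliptic log symplectic form on $X$ with divisor $D$.
\end{proposition}

\begin{proof}
The map $X\setminus D\to\{f\neq0\}\times\{g\neq0\}\subseteq\PP^2\times\PP^2$ is an \'etale triple cover.
So $\omega$ is symplectic on $X\setminus D$.
The divisor $D$ is the join of the curves $C_1=\{y=0,\ f=0\}$ and $C_2=\{x=0,\ g=0\}$.
It is irreducible, and its singular locus is $C_1\sqcup C_2$.

Consider a point of $C_1$, say in the chart $x_0=1$.
Since $df\neq0$ there, we can choose a local function $w(x_1,x_2)$ with $dx_1\wedge dx_2=df\wedge dw$.
On $X$ we have $f=-g(y)$.
So $(w,y_0,y_1,y_2)$ are local coordinates on $X$, and
\[\omega=\frac{dg}{g}\wedge dw+\frac{\iota_\Eu(dy_0\wedge dy_1\wedge dy_2)}{g}.\]
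This is \eqref{Eq:normal}, and the same holds along $C_2$.
In particular, $\omega^{-1}$ has no pole along the irreducible divisor $D$, and its Pfaffian vanishes there to order one.
\end{proof}

\subsection{Blow-ups and flips}\label{ss:flips}

\begin{lemma}\label{Lem:blowup}
The blow-up of a purely elliptic log symplectic fourfold at a point of type $\widetilde E_6$ is purely elliptic.
The new divisor and its singular locus are the strict transforms of the old ones.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{Eq:normal}.
In the chart $(x,y,z)=w(x',y',z')$, the form $\omega$ is again given by \eqref{Eq:normal}, now in the coordinates $(w,x',y',z')$.
In particular, it is symplectic at the generic point of the exceptional divisor.
In the other charts, the strict transform of $D$ is the product of an affine piece of the cubic curve with an open subset of $\CC^2$, so it is smooth.
\end{proof}

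Let $R\simeq\PP^1$ be a curve in a fourfold $X$ with normal bundle $\cO(-1)^{\oplus3}$.
The \defterm{flip} $X^+$ is obtained by blowing up $R$ and contracting the exceptional divisor $\PP^1\times\PP^2$ onto $\PP^2$.
It is smooth.

\begin{lemma}\label{Lem:flip}
If $(X,D,\omega)$ is purely elliptic and $R$ is disjoint from the singular locus of $D$, then $X^+$ is purely elliptic.
\end{lemma}

\begin{proof}
The Poisson structure extends to $X^+$, and its divisor is the strict transform $D^+$ of $D$.
We must show that $D^+$ is smooth along the new plane.

Since $D\cdot R=-1$, the curve $R$ lies in $D_{\mathrm{reg}}$.
Its normal bundle in $D$ is the kernel of a surjection $\cO(-1)^{\oplus3}\to\cO(-1)$.
So the strict transform of $D$ in the blow-up meets $\PP^1\times\PP^2$ in the reduced divisor $\PP^1\times(\text{line})$.
It has degree zero on the contracted curves, hence it is the pullback of $D^+$.
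Thus $D^+\cap\PP^2$ is a reduced line, and $D^+$ is smooth along it.
\end{proof}

Let $X_l$ be the blow-up of $\PP^4$ at $l\leq8$ general points.
Consider the strict transforms of the lines through two of the points and of the rational normal quartics through seven of them.
These curves are pairwise disjoint, with normal bundle $\cO(-1)^{\oplus3}$.
Flipping all of them gives a smooth Fano fourfold $Y_l$, see \cite{Cas,CCF}.

\begin{proposition}\label{Prop:models}
The fourfold $Y_l$ carries a purely elliptic log symplectic structure.
\end{proposition}

\begin{proof}
Eight general points of $\PP^4$ lie on an elliptic normal quintic $C$ \cite{ALY}.
By Theorem \ref{Thm:Pym} and Lemma \ref{Lem:blowup}, the fourfold $X_l$ is purely elliptic, with singular locus the strict transform of $C$.
By Lemma \ref{Lem:flip}, it is enough to show that each of the above lines and quartics meets $C$ in the reduced scheme formed by its two or seven given points.

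For lines this holds because $C$ is cut out by quadrics.
Let $Z\subseteq C$ consist of seven of the points.
The line bundle $\cO_C(Z)(-1)$ has degree two.
The lines spanned by its divisors sweep out a smooth cubic scroll $S$, which contains $C$ as an anticanonical curve.
Let $H$ and $F$ be the classes of a hyperplane section and of a ruling.
Then $\cO_C(H+F)=\cO_C(Z)$ and $H^1(S,K_S+H+F)=0$.
Hence there is a curve $R\in|H+F|$ with $R\cap C=Z$ as schemes.

A reducible member of $|H+F|$ is the union of a ruling and a hyperplane section.
It contains at most $2+4$ points in linearly general position.
So $R$ is irreducible, and it is the unique rational normal quartic through $Z$.
\end{proof}

\section{Classification}\label{Sec:classification}

Let $(X,D,\omega)$ be a purely elliptic log symplectic Fano fourfold, with the notation of \S\ref{Sec:moment}.

\subsection{Results}

Theorem \ref{Thm:C} follows from the next two statements, which we prove in the remaining subsections.

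\begin{theorem}\label{Thm:two}
Assume that $r=2$, and that $X$ has Picard number one or index at least two.
Then $(X,D,\omega)$ is as in Proposition \ref{Prop:cubic}.
\end{theorem}

\begin{theorem}\label{Thm:one}
Assume that $r=1$, and that $X$ has Picard number one and index at least two.
Then $X\simeq\PP^4$ with a Feigin--Odesskii structure $q_{5,1}$.
\end{theorem}

Both proofs use that the class of an elliptic curve in an abelian surface is primitive in integral cohomology.

\subsection{Two components}

Assume that $r=2$.
By Proposition \ref{Prop:Alb}, we may identify $A_1$ and $A_2$ with $B=\phi_1\times\phi_2$.
Then $\alpha$, $\psi_1$ and $\psi_2$ are forms on $B$, and \eqref{Eq:moment} reads
\begin{equation}\label{Eq:moment2}
L\cup\alpha=A_1\cup\psi_1+A_2\cup\psi_2.
\end{equation}
Let $m$ be the degree of $L$ on a general fiber of $a$.
Pushing \eqref{Eq:moment2} forward to $B$ gives
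\begin{equation}\label{Eq:sum}
m\alpha=\psi_1+\psi_2.
\end{equation}

\begin{lemma}\label{Lem:fibers}
There are distinct elliptic curves $\Gamma_i\subseteq B$ and integers $0<s_i<m$ with the following properties.
\begin{enumerate}
\item The threefold $\tD$ is obtained from a $\PP^1$-bundle over $B$ by successively blowing up one copy of each $\Gamma_i$.
\item The preimage of $\Gamma_i$ has a component $G_i$ with $G_i|_{A_1}=\Gamma_i$ and $G_i|_{A_2}=0$. Its general fiber $e_i$ satisfies $L\cdot e_i=s_i$.
\item The form $\psi_1-s_i\alpha$ vanishes on $\Gamma_i$.
\item In $H^2(B,\ZZ)$ we have
\begin{equation}\label{Eq:closing}
N_1+N_2+\sum_i\Gamma_i=0,\qquad d_1\phi_1+\sum_is_i\Gamma_i=d_2\phi_2-mN_2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Run the minimal model program for $\tD$ over $B$.
At each stage $-K$ is the sum of two disjoint sections.
A divisor contracted to a point would meet a section in a curve, which cannot be contracted over $B$.
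So each birational step is the blow-up of a smooth curve.
The contracted curves have degree one on $A_1+A_2$.
Hence the center lies in one of the sections, and the sections remain disjoint.
By Lemma \ref{Lem:center}, the center is an elliptic curve on which $\alpha$ is nonzero.

The program ends with an extremal conic bundle over a surface birational to $B$.
The section $A_1$ shows that this surface is $B$.
It also shows that there are no singular fibers, since it would have degree $\frac12$ on their components.

Let $\Gamma\subseteq B$ be a center.
Let $G$ be a component of $a^{-1}(\Gamma)$ dominating $\Gamma$, with general fiber $e$.
Pull \eqref{Eq:moment2} back to a resolution of $G$ and push it forward to $\Gamma$.
We get
\[(L\cdot e)\,\alpha|_\Gamma=(A_1\cdot e)\,\psi_1|_\Gamma+(A_2\cdot e)\,\psi_2|_\Gamma.\]
The left side is nonzero, so $e$ meets $A$.
Hence the general fiber over $\Gamma$ has exactly two components, one meeting each section.
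This proves (1), (2) and (3).

The divisors $A_1-A_2+\sum G_i$ and $L-mA_2+\sum s_iG_i$ have degree zero on the general fiber and on all the curves $e_i$.
By (1), they are pulled back from $B$.
Comparing their restrictions to $A_1$ and $A_2$ gives (4).
\end{proof}

\begin{lemma}\label{Lem:numerics}
One of the following holds.
\begin{enumerate}
\item There are no curves $\Gamma_i$, and $m=k_1=k_2$.
\item There are exactly two curves $\Gamma_i$. They have the same class, and $s_1=s_2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\RR$, let $[x]$ be the class of $\sqrt{-1}\,(\psi_1-x\alpha)\wedge\overline{(\psi_1-x\alpha)}$ on $B$.
It is a quadratic polynomial in $x$ with linearly independent coefficients, and $[x]\cdot[y]$ is a fixed positive multiple of $(x-y)^2$.
By Proposition \ref{Prop:moment}, \eqref{Eq:sum} and Lemma \ref{Lem:fibers}, each class below is a multiple $\mu[x]$, with the indicated $x$ and sign of $\mu$.
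\[\begin{array}{c|ccccc}
\text{class}&-\Psi_1&-\Psi_2&\frac{d_1}{k_1}\phi_1&\frac{d_2}{k_2}\phi_2&\Gamma_i\\[2pt] \hline
x&0&m&k_1&m-k_2&s_i\\
\text{sign of }\mu&-&-&+&+&+
\end{array}\]
By \eqref{Eq:N}, the relations \eqref{Eq:closing} say that $\sum\mu[x]=0$ and $\sum\mu x[x]=0$.
Therefore
\begin{equation}\label{Eq:moments}
\sum\mu\,Q(x)=0\quad\text{for every polynomial $Q$ of degree at most three.}
\end{equation}
Put $Q_1(x)=(k_1-x)(m-x)(k_2-m+x)$.
If there are no curves $\Gamma_i$, then \eqref{Eq:moments} gives $Q_1(0)=0$, that is, $m=k_2$.
By symmetry $m=k_1$.

Assume now that there is a curve $\Gamma_i$, so that $m\geq2$.
Suppose that $k_2\leq m$, and take $Q(x)=x(m-x)(\max(k_1,m)-x)$.
Then every term of \eqref{Eq:moments} is nonnegative, and the terms of the $\Gamma_i$ are positive.
This is absurd.
Hence $m<k_2$, and by symmetry $m<k_1$.

Put $\gamma_i:=\Gamma_i\cdot\phi_1$, a positive integer.
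Up to a common factor, the coefficient $\mu$ equals $\gamma_i/(k_1-s_i)^2$ for $\Gamma_i$ and $-\delta_1/k_1^2$ for $-\Psi_1$.
So \eqref{Eq:moments} for $Q_1$ becomes
\begin{equation}\label{Eq:dioph}
\frac{\delta_1m(k_2-m)}{k_1}=\sum_i\gamma_iT(s_i),\qquad T(s):=\frac{(m-s)(k_2-m+s)}{k_1-s}.
\end{equation}
We may assume that $k_1\geq k_2$. The cases are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l||c|c|l}
(k_1,k_2,m)&\text{left side}&T(1),T(2),\dots&(k_1,k_2,m)&\text{left side}&T(1),T(2),\dots\\ \hline
(3,3,2)&2&1&(6,4,3)&\frac12&\frac45,\frac34\\
(4,3,2)&1&\frac23&(6,6,2)&\frac43&1\\
(4,4,2)&2&1&(6,6,3)&\frac32&\frac85,\frac54\\
(4,4,3)&\frac32&\frac43,\frac32&(6,6,4)&\frac43&\frac95,2,\frac53\\
(6,3,2)&\frac13&\frac25&(6,6,5)&\frac56&\frac85,\frac94,\frac83,\frac52\\
(6,4,2)&\frac23&\frac35&&&
\end{array}\]
Equation \eqref{Eq:dioph} is solvable only for $(3,3,2)$, $(4,4,2)$ and $(4,4,3)$.
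For $(4,4,3)$ it forces $s_i=2$.
Exchanging $A_1$ and $A_2$, it also forces $3-s_i=2$, which is a contradiction.

In the other two cases, all $s_i=1$, and $\Gamma:=\sum\Gamma_i$ satisfies $\Gamma\cdot\phi_1=2$.
By symmetry $\Gamma\cdot\phi_2=2$.
Intersecting the second relation in \eqref{Eq:closing} with $\phi_2$ gives $d_1=2\delta_2-2$.
So $d_1$ is even, and likewise $d_2$.
The same relation then shows that $\Gamma$ is divisible by two.
Hence $\Gamma$ has two components with $\gamma_1=\gamma_2=1$.
Both are multiples of $[1]$, so they have the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:two}]
Suppose that Lemma \ref{Lem:numerics}(2) holds.
Then $X$ has index one, since $L\cdot e_1=1$.
The nonzero class $G_1-G_2$ vanishes on $A$, so it comes from $X$ by Proposition \ref{Prop:Alb}(2).
It has degree zero on the general fiber of $a$, so it is not proportional to $L$.
This contradicts our hypothesis.

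Hence $a$ is a $\PP^1$-bundle and $m=k_1=k_2=:k$. Write $\delta:=\delta_1=\delta_2$.
The classes $[0]$ and $[k]$ are independent, so the relation $N_1+N_2=0$ gives $\Psi_1=\frac{d_2}{k}\phi_2$ and $\Psi_2=\frac{d_1}{k}\phi_1$.
Since $\phi_1\cdot\phi_2=1$, we get $d_1=d_2=k\delta$ and $N_1=\delta(\phi_1-\phi_2)$.
It follows that $L=kH$ in the torsion-free group $H^2(\tD,\ZZ)$, where
\[H:=A_2+\delta\phi_1=A_1+\delta\phi_2.\]
We have $H|_{A_j}=\delta\phi_j$, so $H$ comes from $H^2(X,\ZZ)=\mathrm{Pic}(X)$.
On $\tD$ we compute $H^3=\delta^2$.
Thus $kH^4=\delta^2$ on $X$.
This excludes $k=6$.
If $k=4$, then $H^4=1$, whereas a Fano fourfold with $-K_X=4H$ is a quadric \cite{KO} and has $H^4=2$.
So $k=3$ and $H^4=3$.

By (F2), $X$ is a cubic fourfold.
The curves $C_j$ have degree three, so they are plane cubics.
The fibers of $a$ map to lines, and $B\to C_1\times C_2$ is an isomorphism.
So $D$ is the join of $C_1$ and $C_2$.
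Since $D\in|3H|$ spans $\PP^5$, the two planes are disjoint.
In suitable coordinates we thus have $D=\{f(x)=g(y)=0\}$.
The equation of $X$ is a linear combination of $f$ and $g$, and both coefficients are nonzero since $X$ is smooth.

The residues of $\omega_f$ and $\omega_g$ span $H^0(\Omega^1_{\tD})$.
Hence $\omega-c_1\omega_f-c_2\omega_g$ has no residue for suitable constants $c_1,c_2$.
It is then holomorphic on $X$, and so it is zero.
Both constants are nonzero since $\omega^2\neq0$.
Rescaling $f$, $g$ and the coordinates $x$ gives the structure of Proposition \ref{Prop:cubic}.
\end{proof}

\subsection{One component}

Assume that $r=1$ and that $X$ has Picard number one.
We drop the index $j$.
Now $B$ is an elliptic curve, and $\phi$ is a section of $a$.
The map $a$ is smooth because $\alpha$ has no zeros.

Let $\Sigma$ be a fiber of $a$.
Then $E:=A\cap\Sigma$ is a smooth connected anticanonical curve in $\Sigma$, and $E\cdot\phi=1$ on $A$.
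The class $L_\Sigma:=L|_\Sigma$ is ample, and $L_\Sigma\cdot E=d$.
Put $\kappa:=K_\Sigma^2=N\cdot E$.

\begin{lemma}\label{Lem:ray}
The surface $\Sigma$ is rational and $L_\Sigma^2=kd$.
The relative Picard number of $a$ is two, and there is a $K_{\tD}$-negative extremal ray over $B$ on which $L-kA$ is negative.
\end{lemma}

\begin{proof}
The surface $\Sigma$ is birationally ruled, and $E$ dominates the base of any ruling.
The connecting map $H^1(\cO_E)\to H^2(K_\Sigma)$ is an isomorphism, so $H^1(\cO_\Sigma)\to H^1(\cO_E)$ is zero.
Hence $\Sigma$ is rational.

Multiplying \eqref{Eq:moment} by $L\cup\bar\alpha$ gives
\[L_\Sigma^2\int_B\alpha\wedge\bar\alpha=d\int_\phi\psi\wedge\bar\alpha=kd\int_B\alpha\wedge\bar\alpha.\]
So $L_\Sigma\cdot(L_\Sigma-kE)=0$.
By \eqref{Eq:N}, we also have $(L_\Sigma-kE)\cdot E=k\,\Psi\cdot E>0$, since $\psi$ and $\alpha$ are independent on $A$.
Hence $L_\Sigma-kE$ is not nef, and $L_\Sigma$ and $E$ are independent.
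This gives the ray, and shows that the relative Picard number is at least two.

Let $M$ be a divisor on $\tD$.
By \eqref{Eq:moment}, the number $\int_A M\cup\sqrt{-1}\,\psi\cup\bar\alpha$ is real.
So $M|_A$ lies in a fixed hyperplane of the four-dimensional space $H^{1,1}(A,\RR)$.
This hyperplane contains $\phi$.
By Proposition \ref{Prop:Alb}(2), only the multiples of $L$ restrict to multiples of $\phi$.
Hence $\tD$ has Picard number at most three.
\end{proof}

Let $\varphi$ be the contraction of this ray.
Its target is not a curve, since the relative Picard number is two.
It does not contract a divisor to a point, since the fibers of $a$ are irreducible.
So $\varphi$ is the blow-up of a curve or a conic bundle.
From now on, we assume that $L=pH$ on $X$ for a prime number $p$.

\begin{lemma}\label{Lem:notbirational}
The contraction $\varphi$ is not birational.
\end{lemma}

\begin{proof}
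Suppose that $\varphi$ is the blow-up of a curve, with exceptional divisor $G$.
The surface $A$ contains no rational curve and has degree one on the fibers of $G$.
So $\Gamma:=A\cap G$ is a section of $G$.
By Lemma \ref{Lem:center}, it is an elliptic curve, \'etale over $B$ of some degree $c$.
The target of $\varphi$ is smooth over $B$, of relative Picard number one.
Its fibers are thus del Pezzo surfaces, of degree $\kappa_0=\kappa+c$.
Its anticanonical class pulls back to $A+G$.

Let $s<k$ be the degree of $L$ on the fibers of $G$.
There are rational numbers $\tau$ and $b$ with
\begin{equation}\label{Eq:Lbirational}
L\equiv\tau A+(\tau-s)G+b\Sigma.
\end{equation}
On $\Sigma$ we get $d=\tau\kappa_0-cs$ and $kd=\tau^2\kappa_0-cs^2$.
Hence
\[cs(\tau-s)=d(k-\tau),\qquad s<\tau<k,\qquad d=\frac{\kappa_0\tau(\tau-s)}{k-s}.\]
On $A$, the relation \eqref{Eq:Lbirational} reads
\begin{equation}\label{Eq:Gamma}
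(\tau-s)\Gamma=d\phi-\tau N-bE.
\end{equation}
Intersecting with $E$ gives $d-\tau\kappa=(\tau-s)c=d(k-\tau)/s$.
Now square \eqref{Eq:Gamma}, using $\Gamma^2=0$ and \eqref{Eq:N}.
We get $b(d-\tau\kappa)=d\delta\tau(k-\tau)/k$.
Therefore
\[b=\frac{\delta\tau s}{k},\qquad\gamma:=\Gamma\cdot\phi=\frac{\delta\tau(k-s)}{k(\tau-s)}>\delta.\]

Since $L$ is divisible by $p$, so is $s$.
Moreover, $\tau/p$ times the anticanonical class of the del Pezzo fiber is integral.
So $\tau/p$ has denominator $1$, $2$ or $3$.
Denominator $2$ forces $\kappa_0=8$, and denominator $3$ forces $\kappa_0=9$.

For $k=3$ this leaves $(s,\tau)=(2,\frac83)$.
For $k=4$ it leaves $s=2$ and $\tau\in\{\frac83,3,\frac{10}3\}$.
For $k=6$, the inequality $\gamma\geq2$ gives $\tau\leq12s/(6+s)$.
This leaves $(s,\tau)\in\{(2,\frac83),(2,3),(3,4),(4,\frac{14}3)\}$.
The number $\gamma$ is an integer in five of these cases.
\[\renewcommand{\arraystretch}{1.3}
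\begin{array}{c|c|c|c|l}
(k,s,\tau)&\kappa_0&d&b&\Gamma\\ \hline
(3,2,\frac83)&9&16&\frac{16}3&24\phi-4N-8E\\
(4,2,\frac83)&9&8&\frac83&12\phi-4N-4E\\
(4,2,3)&8&12&3&12\phi-3N-3E\\
(6,3,4)&9&12&2&12\phi-4N-2E\\
(6,2,3)&8&6&1&6\phi-3N-E
\end{array}\]
In the first four, the class of $\Gamma$ is not primitive, which is impossible.

In the last one, $p=2$, $c=9$, $\kappa=-1$ and $N^2=-2$.
On the ruled surface $G$, the section $\Gamma$ has self-intersection $N\cdot\Gamma=1$ and degree $L\cdot\Gamma=d\gamma=12$.
So $L|_G\equiv2\Gamma+10e$ for a fiber $e$, and $L^2\cdot G=44$.
Since $L^2\cdot A=0$ and $L^2\cdot\Sigma=36$, the relation \eqref{Eq:Lbirational} gives $L^3=80$ on $\tD$.
Then $H^4=5$ on $X$, whereas $H^4$ is even by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:one}]
By Lemma \ref{Lem:notbirational}, we have a conic bundle $\varphi\colon\tD\to P$.
The surface $P$ is geometrically ruled over $B$.
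Write $\xi:=-\frac12K_P$, and write $\Sigma$ also for a fiber of $P\to B$.
Then $\xi^2=0$ and $\xi\cdot\Sigma=1$ on $P$.

Let $2\tau$ be the degree of $L$ on the conics, so that $\tau<k$.
Then
\[L\equiv\tau A+\varphi^*\Theta,\qquad\Theta\equiv b\xi+\mu\Sigma\]
for some rational numbers $b$ and $\mu$.
On $\Sigma$ we get $d=\tau\kappa+2b$ and $kd=\tau^2\kappa+4\tau b$.
The map $A\to P$ has degree two and $\Theta|_A=d\phi-\tau N$.
So \eqref{Eq:N} gives $\Theta^2=d\delta\tau(k-\tau)/k$.
It follows that
\begin{equation}\label{Eq:conic}
b=\frac{d(k-\tau)}{2\tau},\qquad\mu=\frac{\delta\tau^2}{k},\qquad\kappa=\frac{d(2\tau-k)}{\tau^2}.
\end{equation}
Using $L^2\cdot A=0$ and $\Theta\cdot\phi=\tau\delta$, we also find
\begin{equation}\label{Eq:degree}
p^4H^4=L^2\cdot\varphi^*\Theta=2\tau\Theta^2+\tau^2d\delta=\frac{d\delta\tau^2(3k-2\tau)}{k}.
\end{equation}
Finally, the integer $j:=-\varphi^*K_P\cdot\phi$ equals $2(\tau\delta-\mu)/b>0$.
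Hence
\begin{equation}\label{Eq:j}
d=\frac{4\delta\tau^2}{kj},\qquad\kappa=\frac{4\delta(2\tau-k)}{kj}.
\end{equation}

Suppose that $\varphi$ has a singular fiber.
Its components have $L$-degree $\tau$, so $\tau$ is an integer divisible by $p$.
If $k=6$, then \eqref{Eq:j} shows that $3$ divides $\tau$.
Therefore $\tau=p$ and
\[(k,p)\in\{(3,2),(4,2),(4,3),(6,3)\}.\]
For $(6,3)$, the formulas \eqref{Eq:degree} and \eqref{Eq:j} give $H^4=4/(3j)$, which is not an integer.

In the other cases we compute $\chi(X,H)$ on the divisor.
We have $\chi(X,H-D)=0$ by Kodaira vanishing.
The line bundle $K_{\tD}+H$ is the pullback of a line bundle of class $\Theta/p$ on $P$.
So \eqref{Eq:resolution} and Riemann--Roch on $P$ give
\[\chi(X,H)=\chi(C,H)+\chi(\tD,K_{\tD}+H)=\frac dp+\frac\mu p\left(\frac bp+1\right).\]
Comparing with the formulas for $\chi(H)$ in (F2) and (F3) determines $d$.
\[\renewcommand{\arraystretch}{1.3}
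\begin{array}{c|c|c|c}
(k,p)&H^4&\chi(X,H)&d\\ \hline
(3,2)&5d/4&3d/4+2&16\\
(4,2)&d&3d/4+1&12\\
(4,3)&d/3&5d/12+3/2&18
\end{array}\]
The second row contradicts \eqref{Eq:j}, which gives $d=8/j$.
The first row has $H^4=20$ and index two, and the third has $H^4=6$ and index three.
Both are excluded in Picard number one by (F3) and (F2).

Hence $\varphi$ is smooth, and $\kappa=8$.
By \eqref{Eq:j} we get $\delta(2\tau-k)=2kj$.
Since $\tau<k$, this forces $\delta=3$, and then $k=3$ and $2\tau=5$.
As $p$ divides $2\tau$, we have $p=5$.
We conclude by (F1) and Theorem \ref{Thm:Pym}.
\end{proof}

\end{document}
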